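\documentclass[aps,twocolumn,pra]{revtex4}
\usepackage{amsmath,amsthm}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\wt}{\operatorname{wt}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{The Entanglement Cost of Fault Tolerance in Distributed Ion Trap Computers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entangled links are the scarcest resource of a distributed ion trap computer. We determine how many of them a logical gate between two nodes needs in order to withstand $t$ faults. For arbitrary stabilizer codes and faulty local operations, we give a protocol with $O(t)$ ancillas per node whose fault-free run consumes as many links as there are qubits in the shortest stabilizer code of distance $t+1$. No stabilizer protocol consumes fewer. The count is 5 at fault distance 5, 17 at fault distance 13, and at most $5.29t+O(1)$ in general, whereas lattice surgery has a quadratic count. We then prove that small nodes cannot avoid a quadratic count: any protocol on $m$ qubits per node, Clifford or not, needs at least $(t+1)^2/4^m$ links. For fixed data codes and $a\le\log_2t$ ancillas the optimum is $t^2\,2^{-\Theta(a)}$. For long gate sequences and $t^\epsilon\le a\le t$ it is $\Theta(t/a)$ links per gate.
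\end{abstract}

\maketitle

\section{Introduction}

Fault-tolerant quantum computation calls for more qubits than a single ion trap can control. One remedy is to join many small traps by heralded photonic Bell links~\cite{ODH,Jiang,Nickerson}. These links are far slower and noisier than the gates inside a trap. The number of links consumed by a logical gate, and the number of ions needed to process them, are therefore basic costs of such a machine.

Oi, Devitt and Hollenberg~\cite{ODH} showed how to measure a joint logical operator on two nodes in the presence of one fault. One link seeds a GHZ state shared by the nodes, a second verifies it, and the measurement is made two or three times. The number of links does not depend on the length of the data code. It does depend on the number $t$ of faults to be tolerated. Extending the recipe takes $t+1$ links per shot and $t+1$ shots, hence $(t+1)^2$ links even when nothing goes wrong.

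Lattice surgery between modules has the same scaling. At fault distance $d=2t+1$, the recent scheme of Hirai and Suzuki~\cite{Hirai} uses an average of $d^2/2$ noisy links per logical Bell pair. Schmidt \emph{et al.}~\cite{Schmidt} save ancillas by processing links sequentially with the quantum parity code, whose length is again quadratic in its distance.

Purification with better codes avoids this scaling at a price in memory. The links can be injected into separate code blocks and purified at the logical level~\cite{Pattison,Sunami}, or purified directly into a high-rate code~\cite{Bonilla}. With perfect local operations and no limit on memory, Ambainis and Gottesman~\cite{AG} showed that a number of links linear in $t$ suffices. To our knowledge, the minimum number of links for a fault-tolerant gate has not been determined, and it has not been shown whether the quadratic cost of small nodes is unavoidable.

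In this paper we address both questions. We show that faults in the local circuits need not cost a single extra link, for any data codes and with only $O(t)$ ancillas. This gives the exact minimum among stabilizer protocols. The protocol combines known tools, which are credited where they are used. The main new tool is a lower bound on links in terms of node size. It holds for arbitrary local operations with two-way communication, and we match it up to the constant in an exponent.

Section~\ref{sec:arch} fixes the model and states the results. Purification with perfect local gates is described in Section~\ref{sec:pur} and made fault-tolerant in Section~\ref{sec:ft}. Section~\ref{sec:ext} adapts it to small nodes and to many gates. The lower bounds are proved in Section~\ref{sec:node}, and Section~\ref{sec:con} concludes.

\section{Architecture}
\label{sec:arch}

Each of two nodes, $A$ and $B$, holds a data block of at most $N$ ions and $a$ ancilla ions, one of which is the optical interface. The data blocks are encoded in stabilizer codes of distance at least $2r+1$, which may differ. The ancillas start unentangled. Any two ions in a node can interact, ions can be measured and reset, and classical processing and communication are free and reliable. The only quantum connection is the Bell link, ideally in the state $\ket{\Phi}=(\ket{00}+\ket{11})/\sqrt2$.

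Let $P_A$ and $P_B$ be nontrivial logical Pauli operators of the two blocks. By an \emph{inter-node gate} we mean either the measurement of $P_AP_B$ or the unitary
\begin{equation}
\Lambda=\tfrac12\,(I+P_A+P_B-P_AP_B),
\end{equation}
which includes the logical CZ and CNOT.

A \emph{link fault} replaces one link by an arbitrary state. A \emph{local fault} is an arbitrary error on the ions involved in one preparation, gate, measurement or idle step. An error on an incoming data ion also counts as a local fault.

For $t\ge1$ and $0\le r\le t$, we call a protocol \emph{$(t,r)$-fault-tolerant} if the following holds whenever there are at most $t$ faults, at most $r$ of them local. The protocol terminates with the ideal outcome and state, apart from errors on no more data ions than there were local faults. The case $r=t$ is ordinary fault distance $2t+1$. The case $r<t$ describes links that are noisier than local gates.

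The \emph{cost} of a protocol is the largest number of links that it consumes in a fault-free run. A \emph{stabilizer protocol} uses only stabilizer-state preparations, Clifford gates and Pauli measurements, chosen adaptively. Let $\ell(t)$ be the least length of a stabilizer code with one logical qubit and distance at least $t+1$, so that $\ell(0)=1$.

\begin{theorem}\label{th:exact}
For any data codes as above, every inter-node gate has a $(t,r)$-fault-tolerant stabilizer protocol with $a=O(t)$ and cost $\ell(t)$. Within the fault budget it never consumes more than $\ell(t)+\ell(2t-2)$ links. Whatever the number of ancillas, every $(t,r)$-fault-tolerant stabilizer protocol has cost at least $\ell(t)$, and every $(t,r)$-fault-tolerant protocol has cost at least $2t+1$.
\end{theorem}

\begin{theorem}\label{th:small}
Every $(t,r)$-fault-tolerant protocol has cost at least $(t+1)^2/4^{N+a}$. For fixed $N$ and $r$ there are constants $a_0$ and $C$ such that cost at most
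\begin{equation}
C\,t^2\,2^{-0.28a}
\end{equation}
is attainable whenever $a_0\le a\le\log_2t$. For each fixed $\epsilon>0$, cost $O(t^{1+\epsilon})$ is attainable with $a=O(\log t)$.
\end{theorem}

A sequence of $k$ gates is treated as one protocol with the same fault budget. The data blocks may be exchanged for others after each gate is completed. The \emph{cost per gate} is the cost divided by $k$, as $k\to\infty$.

\begin{theorem}\label{th:many}
The cost per gate is at least $t/(N+a)$. For fixed $N$, $r$ and $\epsilon>0$, large $t$, and $t^\epsilon\le a\le t$, a cost per gate of $O(t/a)$ is attainable.
\end{theorem}

Table~\ref{tab} shows the gain at small distances. For $t=1$, the four links of Ref.~\cite{ODH} turn out to be optimal among stabilizer protocols, although the worst case drops from six links to five. For $t=2$, five links are optimal among all protocols.

\begin{table}
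\begin{ruledtabular}
\begin{tabular}{lcccccc}
Fault distance $d=2t+1$ & 3 & 5 & 7 & 9 & 11 & 13\\ \hline
Surgery~\cite{Hirai}, $d^2/2$ & 4.5 & 12.5 & 24.5 & 40.5 & 60.5 & 84.5\\
Verified GHZ, $(t+1)^2$ & 4 & 9 & 16 & 25 & 36 & 49\\
Theorem~\ref{th:exact}, $\ell(t)$ & 4 & 5 & 10 & 11 & 16 & 17
\end{tabular}
\end{ruledtabular}
\caption{Links per inter-node gate in a fault-free run. The first row is an average over a large batch. The values of $\ell(t)$ are taken from Table~III of Ref.~\cite{CRSS}.}
\label{tab}
\end{table}

We will use the quantum Gilbert--Varshamov bound~\cite{GV}: a stabilizer code with $n$ physical qubits, $k$ logical qubits and distance at least $\delta$ exists whenever
\begin{equation}\label{eq:gv}
\sum_{i<\delta}3^i\binom ni\le2^{n-k}.
\end{equation}
It gives $\ell(t)\le5.29t+O(1)$, while the shadow bound~\cite{Rains} gives $\ell(t)\ge3t-O(1)$. It also gives a $[[7j,j,{\ge}\,j+1]]$ code for every $j\ge1$, because
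\begin{equation}\label{eq:seven}
\sum_{i\le j}3^i\binom{7j}{i}\le18^j\Big(1+\frac3{18}\Big)^{7j}<53^j<2^{6j}.
\end{equation}
Unwanted logical qubits can be fixed to $\ket0$ without lowering the distance.

\subsection{Operation}

Once all measurement results are fixed, a protocol is a fixed circuit whose action is linear in each fault. It therefore suffices to prove correctness for Pauli faults. A faulty link is then $(E\otimes I)\ket\Phi$ with $E$ a Pauli operator. We begin with perfect local operations and remove that assumption afterwards.

\subsubsection{Inter-node operations and Bell state purification}
\label{sec:pur}

One perfect pair, on qubits $\alpha$ in $A$ and $\beta$ in $B$, is enough for either gate~\cite{Eisert}. We record outcomes as bits and follow a component of the data on which $P_A=(-1)^\sigma$ and $P_B=(-1)^\tau$.

To measure $P_AP_B$, the nodes measure
\begin{equation}\label{eq:meas}
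P_AZ_\alpha,\quad P_BZ_\beta,\quad X_\alpha,\quad X_\beta,
\end{equation}
with outcomes $u,v,x,y$. The first two measurements retain the components with $\sigma+\tau=u+v$ modulo 2, and leave $\alpha$ and $\beta$ each in $\ket{\sigma+u}$. The last two contribute the phase $(-1)^{(\sigma+u)(x+y)}$. Applying $P_A^{x+y}$ removes it up to a global sign.

To apply $\Lambda$, the nodes instead measure
\begin{equation}\label{eq:gate}
P_AZ_\alpha,\quad P_BX_\beta,\quad X_\alpha,\quad Z_\beta .
\end{equation}
The component is multiplied by a constant times
\begin{equation}
(-1)^{(\sigma+u)(\tau+v+x)+y(\tau+v)} .
\end{equation}
After the correction $P_A^{v+x}P_B^{u+y}$, the remaining factor is $(-1)^{\sigma\tau}$, which is the action of $\Lambda$.

It remains to supply the pair. A \emph{purification routine} is a stabilizer procedure with perfect local operations that draws links one at a time and ends with perfect pairs whenever at most $t$ links are faulty. It has \emph{memory} $m$ if each node stores at most $m$ qubits whenever a link is drawn.

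Any $[[n,k,\delta]]$ stabilizer code gives a purification step~\cite{BDSW,AG}. Node $A$ measures the generators on its halves of $n$ links, and node $B$ measures their complex conjugates. The outcomes differ exactly on the generators that anticommute with the error $E$ on the links. If all outcomes agree and $\wt E<\delta$, then $E$ is in the stabilizer, and decoding leaves $k$ perfect pairs. If $2\wt E<\delta$, the differences identify $E$ up to a stabilizer, so it can be corrected. Each generator can be measured as soon as its links have arrived. Rotating it to a single-qubit $Z$ beforehand frees one qubit.

For Theorem~\ref{th:exact} we use a code of length $\ell(t)$ and distance at least $t+1$, and keep the output if all outcomes agree. A disagreement shows that at least one fault has been spent. The nodes then start again with a code of length $\ell(2t-2)$ and distance at least $2t-1$, which corrects the at most $t-1$ faults that remain. This routine has the link counts stated in the theorem and memory $O(t)$.

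\subsubsection{Fault-tolerant encoded operation}
\label{sec:ft}

Purification at the logical level~\cite{Pattison} protects a routine against local faults. Giving each stored pair its own code block would take order $t^2$ ions or more when $r=t$. We instead keep all the pairs in one \emph{buffer} block and act on it only by operator measurements.

\begin{proposition}\label{pr:compile}
Suppose a purification routine has memory $m$ and delivers $k$ pairs, and that a $[[b,m+1,{\ge}\,2r+1]]$ stabilizer code exists. Then $k$ inter-node gates can be performed $(t,r)$-fault-tolerantly with $a=b+2r+3$. The links consumed are exactly those drawn by the routine.
\end{proposition}

By Eq.~\eqref{eq:seven} we may take $b\le7\max(m+1,2r)$. For fixed $r$, Eq.~\eqref{eq:gv} allows $b=m+O(\log m)$.

The proof needs three steps. The first is Shor's rule of repeating a measurement until it is stable~\cite{Shor}. Call a circuit for measuring a Pauli operator $G$ \emph{safe} if it has two properties. With $f\le r$ faults, it acts as the projector onto an eigenspace of $G$ followed by a Pauli error of weight at most $f$. With no faults, it reports the eigenvalue correctly.

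\begin{lemma}\label{le:rep}
Measure a list of commuting Pauli operators with safe circuits, in rounds, until $r+1$ consecutive rounds report the same outcomes $\mathbf s$. With $f\le r$ faults the procedure stops and acts as a multiple of $E'\Pi_{\mathbf s}E$. Here $\Pi_{\mathbf s}$ is the joint eigenprojector, and $E,E'$ are Pauli errors with $\wt E+\wt E'\le f$.
\end{lemma}

\begin{proof}
Consecutive fault-free rounds agree and at most $r$ rounds are faulty, so the procedure stops within $(r+1)^2$ rounds. One of the last $r+1$ rounds is fault-free and acts as $\Pi_{\mathbf s}$. Commute the errors of earlier rounds back to the start, and those of later rounds forward to the end. This can only change which eigenspace each projector selects. Every other projector is then either absorbed by $\Pi_{\mathbf s}$ or annihilates it.
\end{proof}

The second step frees the ancilla count from the weight of the measured operator. Chao and Reichardt~\cite{CR} achieve the same count with flag qubits. We give a simple circuit for completeness.

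\begin{lemma}\label{le:safe}
Every Pauli operator $G$ within a node has a safe circuit with $2r+2$ ancillas.
\end{lemma}

\begin{proof}
Use a control register of $2r+1$ ions and one readout ion. A \emph{refresh} measures the parities $Z_iZ_{i+1}$ of the register, with the readout ion as CNOT target, repeating as in Lemma~\ref{le:rep}. It then applies the lightest $X$ pattern having the reported parities.

Prepare every control ion in $\ket+$ and refresh. For each ion in the support of $G$, apply the corresponding factor of $G$ controlled on the first control ion, and refresh again. Finally, measure all control ions in the $X$ basis and report the product. Without faults, the first refresh makes a GHZ state and the circuit measures $G$.

No $X$ error can spread to the register from the readout ion or from the ions being measured. Each fault thus adds at most one $X$ error to the register, and Lemma~\ref{le:rep} applies to a refresh with only $X$ components counted. The first refresh leaves a GHZ state up to Pauli errors. In every later refresh there are at most $r$ $X$ errors at the fault-free round, so they are identified and removed.

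Consequently, the first control ion carries an $X$ error into a controlled gate only if an ancilla fault occurred since the previous controlled gate, or since the start. That gate then places one error on its target, which we charge to this fault. A fault in a controlled gate, or on an idle target ion, places at most one error on the targets directly. No fault is charged twice. Finally, $Z$ errors on the register can only change the reported sign.
\end{proof}

The third step measures logical operators.

\begin{lemma}\label{le:log}
Let $G$ be a product of logical Pauli operators of a node's data block and buffer, possibly times a Pauli operator on the interface ion. Suppose the two blocks arrive with $e$ errors and $f$ faults occur, where $e+f\le r$. Then $G$ can be measured ideally, except that at most $f$ errors remain on the blocks and, if $f>0$, the interface ion may suffer Pauli errors before and after the measurement.
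\end{lemma}

\begin{proof}
Apply Lemmas~\ref{le:rep} and~\ref{le:safe} to the list consisting of $G$ and the stabilizer generators of both blocks. An input $D\ket\psi$, with $\wt D=e$, becomes $E'\Pi_{\mathbf s}ED\ket\psi$.

The part of $ED$ on the blocks has weight at most $r$, and its syndrome is contained in $\mathbf s$. Up to a stabilizer and a phase, it equals the lightest Pauli operator $R$ with that syndrome. The state is therefore proportional to $E'R\,\Pi'E_{\rm int}\ket\psi$, where $E_{\rm int}$ is the part of $E$ on the interface ion. The projector $\Pi'$ selects the reported eigenvalue of $G$ if $R$ commutes with $G$, and the opposite one otherwise.

The node reports this corrected eigenvalue and applies $R$ ion by ion. Each fault in doing so adds at most one error to $E'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:compile}]
The ancillas are the $b$ buffer ions, the $2r+2$ ions of Lemma~\ref{le:safe} and the interface. To initialize the buffer, measure its generators and logical $Z$ operators as in Lemma~\ref{le:rep}. The projector has rank one on the buffer, so a known Pauli correction gives the all-zero logical state, up to one error per fault.

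The qubits of the routine are the $m+1$ logical qubits of the buffer, which we call slots. As in Pauli-based computation~\cite{BSS}, the node keeps a table of the logical operators that currently represent $X_j$ and $Z_j$ for each slot $j$. A Clifford gate is carried out by rewriting the table, and a measurement by Lemma~\ref{le:log}. Every error on the blocks is charged to a distinct local fault, so the condition $e+f\le r$ always holds.

To load a link into a free slot $j$, first measure $X_j$. Then draw the link, measure $Z_{\rm int}Z_j$ by Lemma~\ref{le:log}, and measure $X_{\rm int}$ directly. For outcomes $+1$, the state $c_0\ket0+c_1\ket1$ of the interface ion evolves as
\begin{align}
(c_0\ket0+c_1\ket1)\ket+&\to c_0\ket{00}+c_1\ket{11}\nonumber\\
&\to\ket+(c_0\ket0+c_1\ket1).
\end{align}
Other outcomes add a known Pauli operator, which is absorbed in the table.

A $Z$ error on the interface ion during loading, or a wrong $X_{\rm int}$ outcome, is equivalent to a $Z$ error on the incoming link. An $X$ error is equivalent to an $X$ error on the link if it precedes the joint measurement, and is harmless otherwise. A local fault can thus spoil only the link being loaded at that moment.

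The slots therefore execute the routine with perfect local operations and at most $t$ faulty links, and they end with $k$ perfect pairs. Each pair is used through Eq.~\eqref{eq:meas} or~\eqref{eq:gate}, again by Lemma~\ref{le:log}. The final Pauli corrections are applied ion by ion. The data are left with at most one error per local fault.
\end{proof}

Applied to the routine of Section~\ref{sec:pur}, Proposition~\ref{pr:compile} gives the protocol of Theorem~\ref{th:exact}.

For example, take $t=r=2$. The routine uses the $[[5,1,3]]$ code and has memory 3, since the generator $XZZXI$ can be measured before the fifth link is drawn. A $[[17,4,5]]$ buffer~\cite{CRSS} then gives $a=24$. Any two distance-5 blocks can thus be coupled with 5 links, or 10 in the worst case.

If the worst case matters most, one can use the adaptive stabilizer routines of Ref.~\cite{AG}. These obtain at least $n-\log_2\sum_{i\le t}3^i\binom ni-2$ pairs from $n$ links with $t$ faults. Proposition~\ref{pr:compile} turns them into circuit-level protocols that never exceed $5.29t+O(1)$ links.

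\subsection{Extending the scheme to small nodes and many gates}
\label{sec:ext}

The routines of this section use concatenated codes, processed depth first so that few pairs wait at any time (compare Ref.~\cite{Pattison}). Each code has distance greater than $t$, and the routine restarts after any disagreement. An accepted output is correct, and there are at most $t$ restarts.

We start with the $[[g^2,1,g]]$ parity code, taken sequentially as in Ref.~\cite{Schmidt}. The links form $g$ groups of $g$. Each new link is merged into the stored pair of its group by a $ZZ$ check. Each finished group is merged into a second stored pair by an $XX$ check. The memory is 2.

Now add $L$ layers of the $[[5,1,3]]$ code on top. Each layer multiplies the length by 5 and the distance by 3, and keeps at most three qubits waiting. If $3^L\le t+1$, the choice $g=\lceil(t+1)/3^L\rceil$ gives
\begin{equation}\label{eq:layers}
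m=3L+2,\qquad n=5^Lg^2\le4(t+1)^2(5/9)^L .
\end{equation}

For fixed $r$, Proposition~\ref{pr:compile} needs $a=m+O(\log m)$, so we can take $L=a/3-O(\log a)$. The condition on $L$ holds for $a\le\log_2t$. Since $\frac13\log_2\frac95>0.282$, the cost is at most $Ct^22^{-0.28a}$.

Next, concatenate the $[[7j,1,{\ge}\,j+1]]$ code with itself to depth $J$. This gives
\begin{equation}\label{eq:depth}
n=(7j)^J,\qquad\delta\ge(j+1)^J,\qquad m\le7jJ .
\end{equation}
For constant $j$ and $J=\lceil\log(t+1)/\log(j+1)\rceil$, the memory is $O(\log t)$ and $n=O(t^{1+\log7/\log(j+1)})$. A large enough $j$ completes the upper bounds of Theorem~\ref{th:small}.

For many gates, we produce pairs in batches of $k\le t$ with an outer $[[7k,k,{\ge}\,k+1]]$ code. Each of its inputs comes from Eq.~\eqref{eq:depth}, with $J=\lceil1/\epsilon\rceil$ and $j=\lceil(t/k)^{1/J}\rceil$. The overall distance is at least $(k+1)(j+1)^J>t$, and a batch consumes
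\begin{equation}
7k(7j)^J\le7\cdot14^J\,t
\end{equation}
links.

Take $k=\lfloor\gamma a\rfloor$ for a small constant $\gamma$. Since $a\ge t^\epsilon$, we have $t\le k^{J+1}$ for large $t$, and hence $j\le k$. The memory is then at most $7k(J+1)$, so the protocol fits in $a$ ancillas when $\gamma$ is small enough. Running batches in succession costs $O(t/a)$ links per gate, which is the upper bound of Theorem~\ref{th:many}.

Constant rates~\cite{Pattison,Bonilla} are also available at $r=t$. For $k$ a large multiple of $t$, Eq.~\eqref{eq:gv} supplies a code of distance at least $t+1$ and length at most $(1+\epsilon)k$. Any data codes can then be coupled at $1+\epsilon$ links per gate with $O(t)$ ancillas.

\section{Node Design}
\label{sec:node}

We now prove the lower bounds. For a node of $m=N+a$ ions they impose three requirements:
\begin{itemize}
\item A single stabilizer gate protocol needs $\ell(t)$ links, however large the node.
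\item Reducing the cost of a single gate to $t^{2-\epsilon}$ requires $m\ge(\epsilon/2)\log_2t$.
\item A constant cost per gate requires $m=\Omega(t)$.
\end{itemize}
We allow link faults only, and permit arbitrary local instruments with finitely many outcomes.

Prepare each data block in a logical stabilizer state that is an eigenstate of an operator anticommuting with $P_A$ or $P_B$, respectively. Either inter-node gate then creates a maximally entangled logical pair, which local Clifford decoding turns into $\ket\Phi$. A fault-tolerant protocol therefore produces exactly $\ket\Phi$ from a product state whenever at most $t$ links are faulty.

Resolve every local operation, including the discarding of ions, into Kraus operators. A \emph{branch} is the sequence of Kraus operators applied in one complete run. Fix a branch that has nonzero amplitude without faults, and let it consume $n$ links. Simultaneous links may be ordered arbitrarily.

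The branch acts on the links as a product $K_A\otimes K_B$ of two $2\times2^n$ matrices. Under the link error $E=E_1\otimes\dots\otimes E_n$, its output vector, written as a $2\times2$ matrix, is proportional to $K_AEK_B^T$. The protocol's output is the pure state $\ket\Phi$, so each branch must yield a multiple of $\ket\Phi$. Thus
\begin{equation}\label{eq:cond}
K_AEK_B^T\propto I\quad(\wt E\le t),\qquad K_AK_B^T\ne0 ,
\end{equation}
where the constant of proportionality may vanish for $E\neq I$.

Call a set $T$ of links \emph{harmless} if $K_AEK_B^T\propto I$ for every operator $E$ supported on $T$. By linearity, every set of at most $t$ links is harmless.

For a quantum code, the next statement is the no-cloning argument. Here $K_A$ and $K_B$ are unrelated and the branch may be postselected, so we prove it directly.

\begin{lemma}\label{le:clone}
A set of links and its complement cannot both be harmless.
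\end{lemma}

\begin{proof}
Reshape row $i$ of $K_A$ into a matrix $M_i$, with rows indexed by the bits in $T$ and columns by the other bits. Reshape row $j$ of $K_B$ into $W_j$ in the same way. For $E$ supported on $T$,
\begin{equation}
(K_AEK_B^T)_{ij}=\sum_{x,x'}E_{xx'}\,(M_iW_j^T)_{xx'} .
\end{equation}
If $T$ is harmless, then $M_iW_j^T=\delta_{ij}\rho$ for some matrix $\rho$. Taking $E=I$ gives $\operatorname{Tr}\rho\ne0$. If the complement is harmless too, the same argument gives $W_0^TM_1=0$. Then
\begin{equation}
\rho^2=M_0\,(W_0^TM_1)\,W_1^T=0 ,
\end{equation}
which is impossible for a matrix with nonzero trace.
\end{proof}

\begin{proof}[Lower bounds of Theorem~\ref{th:exact}]
If $n\le2t$, the links split into two harmless sets, contradicting Lemma~\ref{le:clone}. Hence $n\ge2t+1$.

In a stabilizer protocol, the Choi vector of $K_A$ is a stabilizer state, and $K_A$ has rank two by Eq.~\eqref{eq:cond}. So $K_A\propto V^\dagger$, where $V$ is an encoding isometry of an $[[n,1]]$ stabilizer code.

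If $E$ is a nontrivial logical Pauli operator of this code, then $K_AE=QK_A$ for a nontrivial one-qubit Pauli operator $Q$. It follows that $K_AEK_B^T=QK_AK_B^T$ is not proportional to $I$, so $\wt E>t$. The code has distance at least $t+1$, and $n\ge\ell(t)$.
\end{proof}

The bound for small nodes is inspired by the length--width inequality of Moore and Shannon~\cite{MS}. In a network, the edges leaving each ball around the source form a cut. We replace the balls by subspaces of the nodes' memory, and use the dimension of the memory to limit how many of the cuts can share a link.

\begin{proof}[Lower bound of Theorem~\ref{th:small}]
For $0\le i<n$, let $\psi_i(E)$ be the unnormalized state of both nodes, in the chosen branch, just before link $i+1$ is drawn. Let $\psi_n(E)$ be the output. Each $\psi_i$ lies in a space of dimension at most $4^m$. It is obtained from $\psi_{i-1}$ by a linear map that depends only on $E_i$.

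For $w\ge0$, define
\begin{equation}
F_i^w=\operatorname{span}\{\psi_i(E):\wt(E_1\otimes\dots\otimes E_i)\le w\},
\end{equation}
where the $E_j$ range over Pauli operators. These subspaces increase with $w$, and $F_i^0$ has dimension one because the fault-free amplitude is nonzero. Step $i$ maps $F_{i-1}^w$ into $F_i^w$ if $E_i=I$, and into $F_i^{w+1}$ in any case.

For $w=0,\dots,t$, let
\begin{equation}
T_w=\{i\in\{1,\dots,n\}:F_i^{w+1}\ne F_i^w\}.
\end{equation}
For each $i$, the chain $F_i^0\subseteq F_i^1\subseteq\cdots$ can grow at most $4^m-1$ times. Hence
\begin{equation}\label{eq:count}
\sum_{w=0}^t|T_w|\le(4^m-1)\,n .
\end{equation}

We claim that the complement of $T_w$ is harmless. Let $E$ be a Pauli error of \emph{any} weight that acts trivially on $T_w$. We show by induction that $\psi_i(E)\in F_i^w$, which is clear for $i=0$. If $i\in T_w$, then $E_i=I$, so the state passes from $F_{i-1}^w$ to $F_i^w$. If $i\notin T_w$, it passes to $F_i^{w+1}$, which equals $F_i^w$.

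Since $w\le t$, Eq.~\eqref{eq:cond} shows that $F_n^w$ is spanned by $\ket\Phi$. The claim follows by linearity.

By Lemma~\ref{le:clone}, $T_w$ itself is not harmless, so $|T_w|\ge t+1$. This holds for each of the $t+1$ values of $w$, and Eq.~\eqref{eq:count} gives
\begin{equation}\label{eq:main}
n\ge\frac{(t+1)^2}{4^m-1}.\qedhere
\end{equation}
\end{proof}

Only the dimension of the memory enters this proof. If all processing consists of logical operations on $m$ encoded qubits per node, Eq.~\eqref{eq:main} holds with that $m$, however many ions the encoding uses.

The last bound adapts an argument that limits the rate of codes with small trellis complexity or little entanglement~\cite{LV,Kim}.

\begin{proof}[Lower bound of Theorem~\ref{th:many}]
After each of the $k$ gates, move the resulting pair to external storage, where it is left untouched, and supply fresh product data. Take a fault-free branch that consumes $n$ links. Cut it just before links $1,t+1,2t+1,\dots$, which gives $\lceil n/t\rceil$ intervals of at most $t$ links each. No pair can be delivered before the first link.

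At the start of an interval, the pairs already stored are pure and factor out. The state of the nodes has Schmidt rank at most $2^m$. Expand the links of the interval in the product states $\ket{00}$ and $\ket{11}$. At least one term has nonzero amplitude at the end of the interval.

That term is a possible run with at most $t$ link faults, so the pairs that it delivers during the interval are perfect. It receives no entanglement, so its Schmidt rank stays at most $2^m$. The interval therefore delivers at most $m$ pairs. Hence $k\le m\lceil n/t\rceil$, and $n/k\ge t/m-t/k$.
\end{proof}

\section{Conclusion}
\label{sec:con}

We have determined the number of links that a fault-tolerant inter-node gate needs. With $O(t)$ ancillas, faulty local operations add nothing to it, and the optimum among stabilizer protocols is the length of the shortest code of distance $t+1$. When the nodes have bounded size, the quadratic cost of repeated verification is optimal up to a constant factor, even against non-Clifford protocols. For fixed data codes, each further ancilla lowers the optimum by a constant factor on average, and logarithmically many bring it close to linear.

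The proof of Eq.~\eqref{eq:main} also applies to codes. Take $K_A=V^\dagger$ and $K_B=V^T$, where $V$ encodes one qubit. If $V$ is a matrix product operator of bond dimension $\chi\ge2$, with the logical qubit at one end, the distance is at most $\chi\sqrt n$. No stabilizer structure or local checks are assumed.

Several limitations remain. Our guarantees count faults, and we make no claim about thresholds. The circuits are long and use arbitrary connectivity within a node, whereas lattice surgery is fast and geometrically local. Theorems~\ref{th:small} and~\ref{th:many} are informative when the links are noisier than the local gates, since for $r=t$ the data block alone contains more than $2t$ ions. Finally, the constant in the exponent of Theorem~\ref{th:small} is located only between $0.28$ and $2$, and we do not know whether non-Clifford protocols can go below $\ell(t)$ towards $2t+1$.

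\end{document}
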